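\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cV}{{\mathcal V}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Integral tangent cones of arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tangent cone of a Cohen-Macaulay local ring, even of a complete
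intersection, can be a domain of any positive depth. As a consequence, a
question of W. Heinzer, M.-K. Kim and B. Ulrich on quasi-Gorenstein extended
Rees algebras has a negative answer in every dimension $d\geq 2$. For regular
local rings the answer is negative in every dimension $d\geq 3$. Both ranges
are sharp.

\medskip

\noindent {\it Mathematics Subject Classification:} Primary 13A30; Secondary
13H10, 13C40.
\end{abstract}

\section{Introduction}

Let $(R,\m)$ be a Noetherian local ring and let $I$ be a proper ideal. The
{\it associated graded ring} $\gr_I(R)$ is the coordinate ring of the normal
cone along $V(I)$, which for $I=\m$ is the {\it tangent cone} of $R$. The
{\it extended Rees algebra} $R[It,t^{-1}]$ is the total space of a
degeneration of $R$ to this cone. If the cone is integral, Cohen-Macaulay or
Gorenstein, then so is $R$. The converses fail, and much of the theory of
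blowup algebras is concerned with hypotheses under which the Cohen-Macaulay
property survives the degeneration.

Most such hypotheses bound a multiplicity or a reduction number, but two
qualitative ones have been proposed as well. W. Heinzer, M.-K. Kim and
B. Ulrich \cite{HKU} asked whether, for an $\m$-primary ideal $I$ of a
Gorenstein ring $R$, the algebra $R[It,t^{-1}]$ is Gorenstein as soon as it is
{\it quasi-Gorenstein}, that is, isomorphic to a shift of its canonical
module. An affirmative answer would make $\gr_I(R)$ Cohen-Macaulay. The second
question is whether the tangent cone of a Cohen-Macaulay ring is
Cohen-Macaulay as soon as it is a {\it domain}; see
\cite[Questions 1.1 and 1.2]{Kim} for both. For Gorenstein rings the second
question is a special case of the first.

The first question is answered affirmatively in \cite{HKU} when $\dim R=1$ and
when $R$ is regular of dimension two. The same article recalls an example, a
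height two prime in a five-dimensional regular local ring, which shows that
one cannot allow arbitrary ideals $I$. Y. Kim \cite{Kim} obtained positive
results under additional assumptions, and N. Endo \cite{Endo} has studied the
quasi-Gorenstein property for Hilbert filtrations. To our knowledge both
questions have remained open.

We answer both in the negative. Given any integers $d>\delta\geq 1$,
Theorem~\ref{main} produces local rings $R$ of dimension $d$ such that
\[
\gr_\m(R) \mbox{ is a domain} \qquad \mbox{and} \qquad
\depth \gr_\m(R)=\delta .
\]
One can take $R$ to be Cohen-Macaulay of embedding codimension two, Gorenstein
of embedding codimension three, or a complete intersection of embedding
codimension four. The first two codimensions are the smallest possible. A
separate computation with monomials, Proposition~\ref{regular}, gives
counterexamples to the first question in regular local rings of every
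dimension at least three. Thus neither positive result of \cite{HKU} extends
to any higher dimension.

The method for Theorem~\ref{main} is taken from A. Corso, C. Polini and
B. Ulrich \cite{CPU}. They compute the core of a module of projective
dimension one by dividing out general elements until a perfect ideal of grade
two is left, checking that the blowup algebra specializes along the way. We
apply this reduction to a free module that degenerates to a module of small
depth. The free module turns into a perfect ideal, and the degenerate module
turns into its ideal of initial forms. Several ingredients are classical.
General elements of syzygy modules were used by E.G. Evans and P. Griffith
\cite{EG} and by A.P. Rao \cite{Rao} to obtain primes with prescribed local
cohomology, and the alternating analogue is the construction of Pfaffian
subschemes \cite{W}. The projective counterpart of our problem, the
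specialization of arithmetically Cohen-Macaulay space curves to smooth curves
without this property, is discussed in \cite{EH}.

\section{The main result}

We first fix notation. Let $k$ be an algebraically closed field of any
characteristic, let $S=k[x_1,\ldots,x_n]$ be standard graded with homogeneous
maximal ideal $\n$, and write $Q=S_\n$ and $\PP=\Proj(S)$. An element of a
finite-dimensional $k$-vector space is {\it general} if it lies in a suitable
dense open subset. For a proper ideal $I$ of $Q$ we denote by
$\ini(I)\subset S$ the ideal generated by the initial forms, that is, the
forms of lowest degree, of the elements of $I$. The tangent cone of $Q/I$ is
$S/\ini(I)$, so $\hgt \ini(I)=\hgt I$. Hence for a prime ideal $P$ of $S$,
\begin{equation}\label{force}
P\subset \ini(I) \ \mbox{ and } \ \hgt I\leq \hgt P
\qquad \Longrightarrow \qquad P=\ini(I).
\end{equation}

We write $N^*=\Hom_S(N,S)$. For $1\leq j\leq n$ let $Z_j$ be the $j$-th syzygy
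module of $k$ over $S$. It has depth $j$ and is locally free on the punctured
spectrum. The self-duality of the Koszul complex gives
$Z_j^*\simeq Z_{n+1-j}$ up to a shift, for $1\leq j\leq n-1$. If
$\varphi=\sum_l a_l\wedge b_l$ lies in the second exterior power of a module,
its $m$-th divided power is
\[
\varphi^{(m)}=\sum_{l_1<\cdots<l_m}
a_{l_1}\wedge b_{l_1}\wedge\cdots\wedge a_{l_m}\wedge b_{l_m}.
\]
For a free module of rank $2m+1$, the coordinates of $\varphi^{(m)}$ are up to
sign the submaximal Pfaffians of the alternating matrix of $\varphi$.

Over a regular local ring, a proper ideal generated by the maximal minors of
an $r$ by $r-1$ matrix has height at most two. If equality holds, it defines a
Cohen-Macaulay ring, resolved by the Hilbert-Burch complex. A proper ideal
generated by the submaximal Pfaffians of an alternating matrix of odd size has
height at most three. If equality holds, it defines a Gorenstein ring,
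resolved by the self-dual Buchsbaum-Eisenbud complex. For these facts see
\cite{BH,BE}. Finally, the canonical module $\omega$ of a domain $T$ is
torsionfree and satisfies $S_2$, and $\Hom_T(\omega,\omega)=T$ if $T$
satisfies $S_2$ \cite{HH}.

\medskip

The following Bertini statement is in the spirit of S. Kleiman \cite{Kl}. We
include a proof because we use it on open varieties and in all
characteristics.

\begin{lemma}\label{bertini}
Let $U\subset\PP$ be a nonsingular irreducible locally closed subvariety, let
$\cV$ be a vector bundle on $U$ generated by a finite-dimensional space $W$ of
sections, and set $H=S_1W\subset H^0(U,\cV(1))$. Let $\Sigma$ be a subvariety
of the total space of $\cV(1)$ which, in suitable local trivializations, is
the product of the base with a nonsingular irreducible locally closed
subvariety of codimension $h$ in the fiber. Then for general $s\in H$ the
scheme $s^{-1}(\Sigma)$ is empty if $h>\dim U$, and is nonsingular of pure
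codimension $h$ otherwise. If $h<\dim U$, it is nonempty and irreducible.
\end{lemma}

\begin{proof}
Linear forms separate points and tangent vectors. Therefore $H$ maps onto
$\cV(1)\otimes\cO_{U,p}/\m_p^2$ for every closed point $p$, and onto the direct
sum of the fibers of $\cV(1)$ at any two distinct closed points.

For a fixed $p$, the condition $s(p)\in\Sigma$ has codimension $h$ in $H$.
This settles the case $h>\dim U$. Let $h\leq\dim U$. The section $s$ fails to
be transversal to $\Sigma$ at $p$ when a linear map $T_pU\to k^h$, which can be
prescribed freely, is not surjective. This is a further condition of
codimension $\dim U-h+1$. As the total codimension exceeds $\dim U$, a general
$s$ is transversal to $\Sigma$ everywhere.

Now let $h<\dim U$ and put $Z=\{(p,s)\in U\times H \mid s(p)\in\Sigma\}$. This
is the preimage of $\Sigma$ under a surjective map of vector bundles, so it is
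irreducible. Some section meets $\Sigma$ transversally at some point, so
$Z\to H$ is dominant. Its generic fiber $Z_\eta$ is smooth of positive
dimension over $L=k(H)$. The set of triples $(p,q,s)$ with $p\neq q$ and
$s(p),s(q)\in\Sigma$ is irreducible as well, being the preimage of an open
subset of $\Sigma\times\Sigma$ under a surjective map of vector bundles. Its
generic fiber over $H$ is the complement of the diagonal in
$Z_\eta\times_L Z_\eta$, and this complement is dense. Hence
$Z_\eta\times_L Z_\eta$ is irreducible. If $L'$ is the separable closure of $L$
in the function field of $Z_\eta$, it follows that
${\rm Spec}(L'\otimes_L L')$ is irreducible, so $L'=L$. Thus $Z_\eta$ is
geometrically irreducible, and a general fiber of $Z\to H$ is irreducible by
\cite[9.7.7]{EGA}.
\end{proof}

Next we pass from a module to a prime ideal, either by dividing out general
elements or by dividing out the image of a general alternating map.

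\begin{lemma}\label{general}
Let $N$ be a finitely generated graded $S$-module of rank $r\geq 2$ that is
locally free on the punctured spectrum and satisfies $2\leq\depth N\leq n-2$.
Let $\Delta\colon\bigwedge^rN\to S$ be a homogeneous map that is an
isomorphism on the punctured spectrum, and let $c\gg0$.
\begin{description}
\item[{\rm (a)}]
If $y_1,\ldots,y_{r-1}\in N_c$ are general, then
$P=\Delta(y_1\wedge\cdots\wedge y_{r-1}\wedge N)$ is a prime ideal of height
two, and $H^i_\n(S/P)\simeq H^{i+1}_\n(N)$ up to a shift for $i\leq n-3$.

\item[{\rm (b)}]
Suppose that $n\geq5$, $r=2m+1$ and $\depth N^*>\depth N$. If
$\varphi\in[\bigwedge^2N]_c$ is general, then
$P=\Delta(\varphi^{(m)}\wedge N)$ is a prime ideal of height three, and the
canonical sheaf of $\Proj(S/P)$ is a twist of its structure sheaf.
\end{description}
In both cases $\depth S/P=\depth N-1$, and $\Proj(S/P)$ is Cohen-Macaulay and
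nonsingular in codimension three.
\end{lemma}

\begin{proof}
Let $\cN$ be the vector bundle on $\PP$ associated to $N$, and let
$X=\Proj(S/P)$. Since $\depth N\geq2$, we have $N=H^0_*(\cN)$. We apply
Lemma~\ref{bertini} with $U=\PP$, taking $\cV=\cN(c-1)^{r-1}$ and
$W=(N_{c-1})^{r-1}$ in case (a), and $\cV=(\bigwedge^2\cN)(c-1)$ and $W$ the
image of $[\bigwedge^2N]_{c-1}$ in case (b). For $\Sigma$ we take the loci of
matrices of a fixed nonmaximal rank. Their codimensions are $2,6,\ldots$ for
$r$ by $r-1$ matrices and $3,10,\ldots$ for alternating matrices of odd size.
Along the first locus the minors, respectively the Pfaffians, define the
reduced structure, as one sees by splitting off an invertible block.

It follows that, away from a closed set of codimension at least $6$,
respectively $10$, in $\PP$, the scheme $X$ is nonsingular and irreducible of
codimension $2$, respectively $3$. In particular $X$ has the expected
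codimension, so it is Cohen-Macaulay and of pure codimension. Hence $X$ is
integral, and it is nonsingular in codimension three.

In case (a) the Hilbert-Burch complex gives, for some integer $e$, an exact
sequence
\[
0\to\cO_\PP(-c)^{r-1}\to\cN\to\cI_X(e)\to0 .
\]
It remains exact after applying $H^0_*$, because $H^1_*(\cO_\PP)=0$. Therefore
$P=H^0_*(\cI_X)$, which is prime, and $P(e)$ is the quotient of $N$ by the free
submodule with basis $y_1,\ldots,y_{r-1}$. The assertions about local
cohomology and depth follow.

In case (b) the Buchsbaum-Eisenbud complex gives an exact sequence
\[
0\to\cO_\PP(-c-e)\to\cN^*(-c)\stackrel{\varphi}{\longrightarrow}\cN
\to\cI_X(e)\to0
\]
whose outer maps are transposes of each other. Dualizing shows that $\omega_X$
is a twist of $\cO_X$. Let $\mathcal C$ be the image of $\varphi$ and put
$C=H^0_*({\mathcal C})$. From the exact sequence
$0\to S(-c-e)\to N^*(-c)\to C\to0$ we get
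\[
\depth C\geq\min\{\depth N^*,\,n-1\}>\depth N\geq2 .
\]
In particular $H^1_*({\mathcal C})=H^2_\n(C)=0$. Hence again
$P=H^0_*(\cI_X)$ is prime, and $P(e)\simeq N/C$ has the same depth as $N$.
\end{proof}

The central step is the observation that, for a module $N$ obtained by
splitting a free presentation, these primes are the ideals of initial forms of
perfect ideals. The shift by one in the definition of $N$ is essential.

\begin{lemma}\label{lift}
Let $0\to N'\to F\to N''\to0$ be an exact sequence of finitely generated
graded $S$-modules with $F$ free. Assume that $N=N'\oplus N''(1)$ satisfies
the hypotheses of Lemma~{\rm\ref{general}(a)} or {\rm(b)}, and let $P$ be the
prime ideal obtained there. Then $P=\ini(I)$ for an ideal $I\subset\n^2Q$ such
that $Q/I$ is Cohen-Macaulay in case {\rm(a)} and Gorenstein in case
{\rm(b)}.
\end{lemma}

\begin{proof}
Fix a homogeneous basis of $F$ and let $r''$ be the rank of $N''$. Let $L$ be
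the quotient field of $S$, and choose a splitting
$F\otimes L=(N'\otimes L)\oplus(N''\otimes L)=N\otimes L$. The determinant on
$F$ induces a map $\bigwedge^rN\to L$ that does not depend on the splitting.
Since the sequence splits locally on the punctured spectrum, this map takes
values in $S$ and is an isomorphism onto $S$ there. It is homogeneous, so it
agrees with $\Delta$ up to a nonzero scalar. We may assume that it is
$\Delta$.

Let $u$ be a variable of degree $-1$. Given $v=(v',v'')\in N_j$, choose a
preimage $w\in F_{j+1}$ of $v''$ and set
\[
v(u)=v'+uw\in F[u].
\]
This element is homogeneous of degree $j$. Let $\sigma$ be the automorphism of
$F\otimes L(u)$ that is the identity on $N'\otimes L$ and multiplication by
$u^{-1}$ on $N''\otimes L$. Then $\det\sigma=u^{-r''}$, and $\sigma(v(u))$ is a
polynomial in $u$ with constant term $v$. Hence for homogeneous
$v_1,\ldots,v_r\in N$ we have
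\begin{equation}\label{lowest}
\det(v_1(u),\ldots,v_r(u))\equiv u^{r''}\Delta(v_1\wedge\cdots\wedge v_r)
\pmod{u^{r''+1}S[u]}.
\end{equation}
The left-hand side is homogeneous, so the degree of the coefficient of $u^i$
increases strictly with $i$. Setting $u=1$, we see that
$\Delta(v_1\wedge\cdots\wedge v_r)$ is either zero or the initial form of
$\det(v_1(1),\ldots,v_r(1))$. The same conclusion holds for a sum of
congruences \eqref{lowest} of equal degree.

In case (a), let $I\subset Q$ be the ideal of maximal minors of the matrix with
columns $y_1(1),\ldots,y_{r-1}(1)$. For every homogeneous $v\in N$ it contains
$\det(y_1(1),\ldots,y_{r-1}(1),v(1))$. Therefore $P\subset\ini(I)$.

In case (b), write $\varphi=\sum_l a_l\wedge b_l$, where $a_l,b_l\in N$ are
homogeneous and $\deg a_l+\deg b_l=c$. Let $I\subset Q$ be the ideal of
submaximal Pfaffians of $\psi=\sum_l a_l(1)\wedge b_l(1)\in\bigwedge^2F$. For
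every homogeneous $v\in N$ it contains $\det(\psi^{(m)}\wedge v(1))$. Expanding
the divided power and summing the congruences \eqref{lowest}, we again obtain
$P\subset\ini(I)$.

In both cases the entries of the matrix lie in $\n^2$ because $c\gg0$. Thus
$I\subset\n^2Q$, and $\hgt I\leq\hgt P$ by the height bounds for minors and
Pfaffians. Now \eqref{force} gives $P=\ini(I)$. In particular $I$ has the
largest possible height, so $Q/I$ is Cohen-Macaulay, respectively Gorenstein.
\end{proof}

The first two parts of the theorem follow by applying these lemmas to the
Koszul complex. The third part needs one link in addition.

\begin{theorem}\label{main}
Let $k$ be an algebraically closed field and let $d>\delta\geq1$ be integers.
Each of the following classes contains a $d$-dimensional local ring $(R,\m)$,
essentially of finite type over $k$, such that $\gr_\m(R)$ is a domain of
depth $\delta$:
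\begin{description}
\item[{\rm (a)}] Cohen-Macaulay rings of embedding codimension two;
\item[{\rm (b)}] Gorenstein rings of embedding codimension three;
\item[{\rm (c)}] complete intersections of embedding codimension four.
\end{description}
If $d\geq2\delta$, one can moreover arrange that $\Proj(\gr_\m(R))$ is
Cohen-Macaulay and nonsingular in codimension two. In that case $\gr_\m(R)$ is
the homogeneous coordinate ring of a smooth curve if $d=2$, and is normal if
$\delta\geq2$.
\end{theorem}

\begin{proof}
Replacing $R$ by $R[z]_{(\m,z)}$ replaces $\gr_\m(R)$ by a polynomial ring over
it. This raises $d$ and $\delta$ by one and preserves the three classes. Since
$(d,\delta)$ can be reached in this way from $(d-\delta+1,1)$, we may assume
that $d\geq2\delta$. The last sentence of the theorem follows from the rest,
the normality by Serre's criterion.

\smallskip

(a): Let $n=d+2$ and consider the part
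\begin{equation}\label{koszul}
0\to Z_{\delta+2}\to F\to Z_{\delta+1}\to0
\end{equation}
of the Koszul complex, where $F=\bigwedge^{\delta+1}S(-1)^n$. The module
$N=Z_{\delta+2}\oplus Z_{\delta+1}(1)$ has depth $\delta+1$, which lies between
$2$ and $n-2$. By Lemmas~\ref{general}(a) and~\ref{lift}, the ring $R=Q/I$ has
the required properties.

\smallskip

(b): Let $n=d+3$. If the rank of $F$ is even, add a summand $S$ to the last two
terms of \eqref{koszul}. The resulting module $N$ has odd rank and depth
$\delta+1$. Up to shifts and a free summand, $N^*$ is
$Z_{n-\delta-1}\oplus Z_{n-\delta}$. Hence $\depth N^*=d+2-\delta>\delta+1$, and
Lemmas~\ref{general}(b) and~\ref{lift} apply.

\smallskip

(c): Let $n=d+4$, and let $N$ be whichever of $Z_{\delta+2}$ and
$Z_{\delta+2}\oplus S$ has odd rank. Then $\depth N=\delta+2\leq n-2$ and
$\depth N^*=d+3-\delta>\delta+2$. Lemma~\ref{general}(b) provides a prime $\fb$
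of height three such that $B=S/\fb$ has dimension $d+1$ and depth $\delta+1$.
Write $X=\Proj(B)$. As $\depth B\geq2$, the module
$\omega_B=H^0_*(\omega_X)$ is isomorphic to $B(a)$ for some $a$.

We first link $\fb$ to a prime ideal with four generators. Let $f_1,f_2,f_3$ be
general forms of degree $D\gg0$ in $\fb$, and put $\fa=(f_1,f_2,f_3)$. We use
Lemma~\ref{bertini} twice, with $W$ the image of $(\fb_{D-1})^3$. On
$\PP\setminus X$ it shows that $\fa$ defines a nonsingular irreducible scheme of
codimension three. In particular $\fa$ is a complete intersection. On the
nonsingular locus of $X$, the $f_i$ give three sections of the twisted conormal
bundle, which has rank three. The lemma shows that they span it generically,
that their span has dimension two along a nonsingular divisor defined by their
determinant, and that it has smaller dimension only in codimension at least
four. Consequently $\fa=\fb\cap\fp$ for a prime $\fp\neq\fb$ of height three.

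Let $Y=\Proj(S/\fp)$, and let $p$ be a nonsingular point of $X$. If the span at
$p$ has dimension three, then $p\notin Y$. If it has dimension two, then after
renumbering and dehomogenizing, $\cI_{X,p}=(f_1,f_2,\xi)$ and
$f_3\equiv\xi\zeta$ modulo $(f_1,f_2)$, where $\zeta$ restricts to the above
determinant on $X$. Thus $f_1,f_2,\xi,\zeta$ are part of a regular system of
parameters, and $\cI_{Y,p}=(f_1,f_2,\zeta)$. We conclude that $Y$ is
nonsingular in codimension three.

By linkage \cite{PS}, $\fp/\fa\simeq\omega_B(n-3D)$, the module $\fb/\fa$ is a
shift of $\omega_{S/\fp}$, and $Y$ is Cohen-Macaulay because $X$ is. The first
isomorphism gives $\fp=(f_1,\ldots,f_4)$, where $f_4$ has degree $3D-n-a$. So
all the degrees $d_i=\deg f_i$ are at least two. The ring $S/\fa$ is
Cohen-Macaulay of dimension $d+1\geq\delta+2$. Hence the exact sequences
\[
0\to\fp/\fa\to S/\fa\to S/\fp\to0, \qquad 0\to\fb/\fa\to S/\fa\to B\to0
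\]
show that $\depth S/\fp=\delta$ and $\depth\fb/\fa\geq\delta+2$.

Let $M$ be the first Koszul homology of $f_1,\ldots,f_4$. Up to a shift,
$M\simeq(\fa:f_4)/\fa=\fb/\fa$. So $M$ is a torsionfree $S/\fp$-module of rank
one, and it is maximal Cohen-Macaulay on the punctured spectrum. There is an
exact sequence
\[
M\to\bigoplus_{i=1}^4(S/\fp)(-d_i)\to\fp/\fp^2\to0 .
\]
On the nonsingular locus $Y^\circ$ of $Y$ the last module is locally free of
rank three. Therefore $M$ defines a line subbundle $\mathcal M$ of
$\bigoplus\cO_{Y^\circ}(-d_i)$, and the image of $\bigoplus S_{d_i}$ generates
${\mathcal M}^*$.

Now choose general forms $g_i$ of degree $d_i+1$ for $1\leq i\leq4$. Define
$\lambda\colon M(-1)\to S/\fp$ by sending the class of a syzygy
$(s_1,\ldots,s_4)$ of the $f_i$ to $\sum s_ig_i$, and write $S/P$ for its
cokernel. We apply Lemma~\ref{bertini} to ${\mathcal M}^*$ on $Y^\circ$, which
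has dimension $d\geq2$. It shows that $P$ defines a nonsingular irreducible
divisor on $Y^\circ$. In particular $\lambda\neq0$, and
\[
0\to M(-1)\stackrel{\lambda}{\longrightarrow}S/\fp\to S/P\to0
\]
is exact. It follows that $\depth S/P=\delta\geq1$ and that $\Proj(S/P)$ is
Cohen-Macaulay of pure codimension one in $Y$. Thus every associated prime of
$P$ has height four, and therefore is a point of $Y^\circ$. Hence $P$ is a
prime of height four, and $\Proj(S/P)$ is nonsingular in codimension two.

Finally, let
\[
I=(f_1+g_1,\ldots,f_4+g_4)Q\subset\n^2Q .
\]
The ideal $\ini(I)$ contains the $f_i$. For every homogeneous syzygy $(s_i)$ it
also contains the form $\sum s_ig_i=\sum s_i(f_i+g_i)$. So $P\subset\ini(I)$.
Since $\hgt I\leq4$, we obtain $P=\ini(I)$ from \eqref{force}. Hence $R=Q/I$ is
a complete intersection of embedding codimension four with tangent cone $S/P$.
\end{proof}

This answers the question of Heinzer, Kim and Ulrich, with the maximal ideal as
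the counterexample.

\begin{corollary}\label{HKUcor}
Let $(R,\m)$ be a ring as in Theorem~{\rm\ref{main}(b)} or {\rm(c)}. Then
$T=R[\m t,t^{-1}]$ is quasi-Gorenstein but not Cohen-Macaulay. Such rings $R$
exist in every dimension $d\geq2$.
\end{corollary}

\begin{proof}
Write $u=t^{-1}$. Since $T/uT=\gr_\m(R)$ is a domain that is not
Cohen-Macaulay, $R$ and $T$ are domains, $uT$ is a prime ideal, and $T$ is not
Cohen-Macaulay.

The rest is a standard argument. As $R$ is Gorenstein, $(\omega_T)_u$ is
isomorphic to $T_u=R[t,t^{-1}]$. After multiplying by a suitable power of $u$,
we may therefore identify a shift of $\omega_T$ with a homogeneous ideal
$\omega\subset T$ that contains a power of $u$ and is not contained in $uT$.
Suppose that $\omega\neq T$, and let $\mathfrak q$ be a minimal prime of
$\omega$. It properly contains $uT$, so $\dim T_{\mathfrak q}\geq2$. On the
other hand $\omega_{\mathfrak q}$ has depth one, since
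$(T/\omega)_{\mathfrak q}$ is nonzero of finite length. This contradicts
condition $S_2$ for $\omega$. Hence $\omega=T$.
\end{proof}

The codimensions in parts (a) and (b) of Theorem~\ref{main} cannot be lowered,
as the next corollary shows; its positive half is elementary. For part (c) this
leaves only complete intersections of embedding codimension three, where we do
not know the answer.

\begin{corollary}
Let $d\geq2$ and $h\geq0$. Among Cohen-Macaulay local rings of dimension $d$
and embedding codimension at most $h$, every integral tangent cone is
Cohen-Macaulay if and only if $h\leq1$. Among Gorenstein rings the same holds
if and only if $h\leq2$.
\end{corollary}

\begin{proof}
The conditions on $h$ are necessary by Theorem~\ref{main}. For the converse we
may complete, and write the ring as a regular local ring modulo an ideal $I$ of
height at most $h$. If $h\leq1$, then $I$ and $\ini(I)$ are principal. It
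remains to treat a Gorenstein ideal $I$ of height two, which is a complete
intersection, such that $\ini(I)$ is prime.

An element $f\in I$ of least order is a minimal generator of $I$. Its initial
form is irreducible, because it has least degree in the prime $\ini(I)$. Write
$I=(f,g)$. By Krull's intersection theorem we may choose $g$ of maximal order in
its class modulo $f$. Then the initial form of $g$ is not a multiple of that of
$f$. The two initial forms are thus a regular sequence, and hence they generate
$\ini(I)$ \cite{VV}.
\end{proof}

In dimension two, the failure of the Cohen-Macaulay property can be prescribed
completely. Recall that space curves are classified up to even linkage by their
modules $H^1_\n(S/P)$, taken up to a shift \cite{Rao}.

\begin{corollary}
Let $n=4$ and let $M\neq0$ be a graded $S$-module of finite length. There is a
two-dimensional Cohen-Macaulay ring $Q/I$ such that $P=\ini(I)$ is the
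homogeneous ideal of a smooth connected curve in $\PP^3$ and $H^1_\n(S/P)$ is a
shift of $M$.
\end{corollary}

\begin{proof}
Let $N''$ and $N'$ be the second and third syzygy modules of $M$. Then
$N=N'\oplus N''(1)$ has depth two and $H^2_\n(N)\simeq M(1)$. Apply
Lemmas~\ref{general}(a) and~\ref{lift}.
\end{proof}

We close with the regular case of the question of Heinzer, Kim and Ulrich. Here
the maximal ideal cannot serve as a counterexample, and we argue directly. We
adjoin to an extended Rees algebra its own canonical module, in a variant of
the trivial extension used by I. Reiten \cite{Re}.

\begin{proposition}\label{regular}
Let $d\geq3$, let $R$ be the localization of $k[x,y,z,w_4,\ldots,w_d]$ at the
ideal of the variables, and set
\[
J=(x^9,x^6y^2,x^3y^4,xy^6,y^7), \qquad
K=(x^6,x^4y^2,x^3y^3,x^2y^4,xy^5,y^6).
\]
For the $\m$-primary ideal $I=J+zK+(z^2,w_4,\ldots,w_d)$, the algebra
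$R[It,t^{-1}]$ is quasi-Gorenstein but not Cohen-Macaulay.
\end{proposition}

\begin{proof}
We work over the polynomial ring and localize at the end. The $w_i$ only adjoin
the indeterminates $w_it$ to the extended Rees algebra, so we may assume that
$d=3$. Put $B=k[x,y][Jt,t^{-1}]$, and let $\Gamma=\{0,2,3,4,\ldots\}$ be the
semigroup generated by $2$ and $3$. To a Laurent monomial $x^iy^jt^\nu$ we
attach the numbers
\[
p=i+j-7\nu, \qquad q=2i+3j-18\nu .
\]
Then $i=3(p+\nu)-q$ and $j=q-2(p-2\nu)$, so $p,q,\nu$ are coordinates on the
lattice of monomials. On the generators of $B$ they take the following values:
\[
\begin{array}{c|cccccccc}
 & x & y & xy^6t & y^7t & x^3y^4t & x^6y^2t & x^9t & t^{-1}\\ \hline
p & 1 & 1 & 0 & 0 & 0 & 1 & 2 & 7\\
q & 2 & 3 & 2 & 3 & 0 & 0 & 0 & 18
\end{array}
\]

We claim that $B$ is spanned by the monomials with $i,j,p\geq0$ and
$q\in\Gamma$. The generators satisfy these conditions. Conversely, consider such
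a monomial, where we may assume that $\nu>0$. The interval $[q/3,q/2]$ contains
an integer, and $q/3\leq p+\nu$ and $q/2\geq p-2\nu$. So this interval contains
an integer $l$ with $p-2\nu\leq l\leq p+\nu$, and $q$ is a sum of $l$ numbers
from $\{2,3\}$. If $l\geq p$, the monomial is a product of $p$ factors from
$\{x,y\}$, of $l-p$ factors from $\{xy^6t,y^7t\}$, and of $\nu-l+p$ factors
$x^3y^4t$. If $l<p$, it is a product of $l$ factors from $\{x,y\}$ and of $\nu$
factors from $\{x^3y^4t,x^6y^2t,x^9t\}$ whose values of $p$ add up to $p-l$.
This proves the claim.

The normalization $\overline B$ is spanned by the monomials with
$i,j,p,q\geq0$. It is Cohen-Macaulay of dimension three by Hochster's theorem
\cite[6.3.5]{BH}. The module $\overline B/B$ is spanned by the monomials with
$q=1$, $0\leq p\leq2\nu$ and $(p,\nu)\neq(0,0)$. It is annihilated by the prime
$\mathfrak q$ of $B$ spanned by the monomials with $q>0$. The two-dimensional
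domain $B/{\mathfrak q}$ is spanned by the monomials with $q=0$ and
$0\leq p\leq2\nu$. Thus $\overline B/B$ is isomorphic to the monomial maximal
ideal of $B/{\mathfrak q}$. So it has depth one, and its only associated prime
is $\mathfrak q$, which has height one. Therefore $B$ satisfies $S_2$ and has
depth two at its monomial maximal ideal.

Next we compute the canonical module of $B$. The cone of $B$ has the four facets
$i=0$, $j=0$, $p=0$ and $q=0$. The generators of $B$ on each facet generate the
whole lattice of its plane. Inverting them therefore yields the spans of the
monomials with $i\geq0$, with $j\geq0$, with $p\geq0$ and with $q\in\Gamma$,
respectively. By \cite[6.2.5]{BH}, the top local cohomology of $B$ is the
quotient of the Laurent polynomial ring by the sum of these four rings. Its
graded dual $\omega_B$ is spanned by the monomials with $i,j,p\geq1$ and
$-q\notin\Gamma$, and the last condition is equivalent to $q+1\in\Gamma$.
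Dividing by $xy$, we identify $\omega_B$ with the span $\Omega$ of the monomials
satisfying
\[
i,j\geq0, \qquad p\geq-1, \qquad q+6\in\Gamma .
\]

We claim that
\begin{equation}\label{omega}
\Omega^2\subset tB \qquad \mbox{and} \qquad \Omega=B+KtB .
\end{equation}
The first inclusion holds because $t^{-1}$ has $(p,q)=(7,18)$. The generators
$x^{6-b}y^bt$ of $Kt$, where $b\in\Gamma$ and $b\leq6$, have $(p,q)=(-1,b-6)$.
Hence $B+KtB\subset\Omega$. Conversely, a monomial of $\Omega$ with $\nu\leq0$
lies in $B$. Consider one with $\nu\geq1$. It has $i+j\geq6$, and it is not
$x^5yt$, for which $q+6=1$. Divide it by $x^{6-b}y^bt$, where $b=0$ if $i\geq6$,
$b=2$ if $i=5$, and $b=6-i$ if $i\leq4$. The quotient has $i',j',p',\nu'\geq0$.
In the first case $q'=q+6\in\Gamma$. In the third case $i'=0$, so
$q'=3(p'+\nu')\in\Gamma$. In the second case $i'=1$, which forces
$p'+\nu'\geq1$, so $q'=3(p'+\nu')-1\in\Gamma$. The quotient thus lies in $B$,
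and \eqref{omega} is proved.

Now put $s=z^2t$, which is an indeterminate over $B$, and let
\[
T=B[s]\oplus z\,\Omega[s]\subset k[x,y,z,t,t^{-1}] .
\]
By \eqref{omega}, $T$ is a ring and is generated by $x,y,z,t^{-1}$ and $It$. So
$T$ is the extended Rees algebra of $I$. It is finite over $B[s]$ and has $B[s]$
as a direct summand. Hence its depth at the monomial maximal ideal is at most
three, whereas its dimension there is four.

On the other hand, $\omega_T$ is a shift of $\Hom_{B[s]}(T,\Omega[s])$. Let
$\pi$ be the homogeneous element of this module given by $\pi(b+zv)=v$ for
$b\in B[s]$ and $v\in\Omega[s]$. Then $(b+zv)\pi$ sends $1$ to $v$ and $zv'$ to
$bv'$. Since $B$ satisfies $S_2$, we have $\Hom_B(\Omega,\Omega)=B$. Therefore
$\pi$ is a basis of $\Hom_{B[s]}(T,\Omega[s])$ over $T$, and $T$ is
quasi-Gorenstein.

Finally, $R[It,t^{-1}]$ is a localization of $T$ in which the monomial maximal
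ideal survives. It is thus quasi-Gorenstein and not Cohen-Macaulay.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH}
W. Bruns and J. Herzog, {\it Cohen-Macaulay rings}, Cambridge University Press,
Cambridge, 1993.

\bibitem{BE}
D.A. Buchsbaum and D. Eisenbud, Algebra structures for finite free resolutions,
and some structure theorems for ideals of codimension 3, Amer. J. Math.
{\bf 99} (1977), 447--485.

\bibitem{CPU}
A. Corso, C. Polini and B. Ulrich, Core of projective dimension one modules,
Manuscripta Math. {\bf 111} (2003), 427--433.

\bibitem{EH}
Ph. Ellia and R. Hartshorne, Smooth specializations of space curves: questions
and examples, in: {\it Commutative algebra and algebraic geometry (Ferrara)},
Dekker, New York, 1999, 53--79.

\bibitem{Endo}
N. Endo, Quasi-Gorenstein extended Rees algebras associated with filtrations,
arXiv:2502.02168.

\bibitem{EG}
E.G. Evans and P. Griffith, Local cohomology modules for normal domains,
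J. London Math. Soc. (2) {\bf 19} (1979), 277--284.

\bibitem{EGA}
A. Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme
partie, Publ. Math. IH\'ES {\bf 28} (1966).

\bibitem{HKU}
W. Heinzer, M.-K. Kim and B. Ulrich, The Gorenstein and complete intersection
properties of associated graded rings, J. Pure Appl. Algebra {\bf 201} (2005),
264--283.

\bibitem{HH}
M. Hochster and C. Huneke, Indecomposable canonical modules and connectedness,
Contemp. Math. {\bf 159} (1994), 197--208.

\bibitem{Kim}
Y. Kim, Quasi-Gorensteinness of extended Rees algebras, arXiv:1309.4019.

\bibitem{Kl}
S.L. Kleiman, Geometry on Grassmannians and applications to splitting bundles
and smoothing cycles, Publ. Math. IH\'ES {\bf 36} (1969), 281--297.

\bibitem{PS}
C. Peskine and L. Szpiro, Liaison des vari\'et\'es alg\'ebriques I, Invent.
Math. {\bf 26} (1974), 271--302.

\bibitem{Rao}
A.P. Rao, Liaison among curves in $\PP^3$, Invent. Math. {\bf 50} (1979),
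205--217.

\bibitem{Re}
I. Reiten, The converse to a theorem of Sharp on Gorenstein modules, Proc.
Amer. Math. Soc. {\bf 32} (1972), 417--420.

\bibitem{VV}
P. Valabrega and G. Valla, Form rings and regular sequences, Nagoya Math. J.
{\bf 72} (1978), 93--101.

\bibitem{W}
C.H. Walter, Pfaffian subschemes, J. Algebraic Geom. {\bf 5} (1996), 671--704.

\end{thebibliography}

\end{document}
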